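\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{I\!I}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[A beta integral with three bases]
{A beta integral and a hypergeometric function\\ with three bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a hypergeometric function one level above the elliptic one.
It is a convergent series of integrals of double elliptic gamma functions,
symmetric in three bases. The elliptic Selberg integrals of all dimensions,
for all three pairs of bases, are its residues. For six balanced parameters
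the series equals a product of double elliptic gamma functions. This answers,
for the gamma function of order four, a question of Spiridonov. For eight
balanced parameters the function has $S_3\times W(E_8)$ symmetry and expands
in $E_8$-characters with integer coefficients. Its relation to the
superconformal index of the E-string is discussed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Functions of hypergeometric type are ordered by the gamma function from which
they are built. The classical, basic and elliptic levels correspond to the
Barnes gamma functions of orders one, two and three. At order three the theory
rests on the elliptic beta integral \cite{S1} and on the $V$-function with its
$E_7$-symmetry \cite{S2}. In \cite{S3} these are the first two members of a
hierarchy $I^{(m)}$, and their symmetry in the two bases $p,q$ is tied to an
elliptic modular double. Spiridonov asked whether gamma functions of higher
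order give integrals with exact formulas of the same kind. The question is
recorded as unresolved in \cite[Sect.~1]{S4}, and we know of no later solution.
Our aim is to answer it positively at order four.

The gamma function of order four, or double elliptic gamma function, has so far
entered this theory as a normalizing factor. Rains \cite{R} proved the
evaluation of the elliptic Selberg integral of van Diejen and Spiridonov
\cite{DS} and its $E_7$-symmetry, and he observed a formal $E_8$-action which
changes the dimension. In \cite{S4} the normalized integral was interpreted as
the index of a defect in six dimensions. In these formulas the third base is a
coupling constant, and it cannot be exchanged with $p$ or $q$.

In Sect.~2 we define a function $\V$ in which three bases $p,q,r$ enter on equal
terms, and we state its properties. It is a rapidly convergent series of
integrals of growing dimension, not a single integral. The whole hierarchy
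$I^{(m)}$ appears at one of its poles. In Sect.~3 we prove convergence and
meromorphic continuation in the parameters.

In Sect.~4 we derive a duality between integrals over $Sp(2n)$ and $O(k)$. As in
Rains's virtual Koornwinder integral \cite{R2}, the quantity $t^n$ is treated
there as a free variable. In Sect.~5 we apply two Gaussian transforms and obtain
the residues of $\V$. This technique comes from giant graviton expansions
\cite{GL}. For unitary groups, Murthy \cite{Mu} applied a Gaussian transform to
the Borodin--Okounkov formula, and Huang \cite{Hu} used Hall--Littlewood
integrals to prove the expansion of \cite{GL} as a formal series.

In Sect.~6 we evaluate the three-base beta integral and prove the Weyl group
symmetries. The two elliptic identities of \cite{R} are used there as input.
Finally, in Sect.~7 we compute the beginning of the $E_8$-character expansion.
It indicates that our function is the superconformal index of the
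six-dimensional E-string theory, for which different formulas were recently
proposed on physical grounds \cite{P1,P2}.

We now fix the notation. For $|p|,|q|,|r|<1$ put
$$
Q=pqr,\qquad P_j=(1-p^j)(1-q^j),\qquad \Pi_j=(1-r^j)P_j,\qquad P=P_1,\quad\Pi=\Pi_1,
$$
and $e_1=p+q+r$, $e_2=pq+qr+rp$. Let $(x;r)_n=\prod_{0\le j<n}(1-xr^j)$, and let
$\eta_j$ be $1$ for even $j$ and $0$ for odd $j$. A sign $\pm$ in an exponent
means the product over both choices. We write
$\Exp[f]=\exp\sum_{j\ge1}f^{(j)}/j$, where $f^{(j)}$ is $f$ with all variables
raised to the power $j$. Also $S^2f=(f^2+f^{(2)})/2$ and
$\Lambda^2f=(f^2-f^{(2)})/2$. The elliptic gamma function and the double
elliptic gamma function are
$$
\Gamma_{p,q}(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx},\qquad
\Gamma(x)=\prod_{\nu}(1-\nu x)(1-\nu Q/x),
$$
where $\nu$ runs over the monomials $p^iq^jr^k$ with $i,j,k\ge0$. Thus
$\Gamma(x)=\Exp[-(x+Q/x)/\Pi]$ for $|Q|<|x|<1$, and
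\begin{equation}\label{gam}
\Gamma(Q/x)=\Gamma(x),\qquad
\frac{\Gamma(x)}{\Gamma(r^{-n}x)}=\prod_{j=1}^n\Gamma_{p,q}(r^{-j}x).
\end{equation}
We set $\varkappa=\lim_{x\to1}\Gamma(x)/(1-x)$. The symbol $\int_\rho$ denotes
the integral over the torus $|z_i|=\rho$ against $\prod_i dz_i/(2\pi iz_i)$.
Haar measures have total mass one.

\section{The three-base hypergeometric function}

Put
$$
D(z,w)=\frac{\Gamma(z/w)\Gamma(w/z)}{\Gamma(zw)\Gamma(1/zw)},\qquad
\Delta_l(z)=\prod_{1\le i<j\le l}D(z_i,z_j)\prod_{i=1}^l\frac{\varkappa}{\Gamma(z_i^2)}.
$$
Our function of a variable $T$ and of parameters $u_1,\dots,u_M$ is
\begin{equation}\label{V}
\V(T;u)=\sum_{l=0,2,4,\dots}\frac1{l!}\int_\rho
\frac{\Delta_l(z)}{1-Tz_1\cdots z_l}
\prod_{i=1}^l\prod_{a=1}^M\frac{\Gamma(u_az_i)}{\Gamma(u_a/z_i)} .
\end{equation}
The term $l=0$ is $1/(1-T)$.

\begin{theorem}\label{T1}
For $p,q,r\in[0,1)$, $|T|<1$ and $Q<|u_a|<1$, the series \eqref{V} converges
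absolutely for all $\rho<1$ close enough to $1$ and does not depend on $\rho$.
It extends to a meromorphic function on $\U\times\C\times(\C^*)^M$, symmetric in
$p,q,r$, where $\U$ is a connected complex neighbourhood of $[0,1)^3$.
\end{theorem}

The identities for $\V$ below are identities of meromorphic functions. The
elliptic Selberg integral is
\begin{align*}
\II_n(t_1,\dots,t_M;t)={}&\frac{\big((p;p)_\infty(q;q)_\infty\Gamma_{p,q}(t)\big)^n}{2^nn!}\\
&\times\int_1\prod_{i<j}\frac{\Gamma_{p,q}(tz_i^\pm z_j^\pm)}{\Gamma_{p,q}(z_i^\pm z_j^\pm)}
\prod_{i=1}^n\frac{\prod_{a}\Gamma_{p,q}(t_az_i^\pm)}{\Gamma_{p,q}(z_i^{\pm2})} .
\end{align*}
It is defined for $|t|,|t_a|<1$ and extends meromorphically to $t,t_a\in\C^*$ by
Lemma~\ref{L1} below.

\begin{theorem}\label{T2}
For all $n\ge0$ and all $M$,
\begin{equation}\label{res}
\lim_{T\to r^{-n}}(1-r^nT)\,\V(T;u)=\II_n(r^{-1/2}u_1,\dots,r^{-1/2}u_M;1/r).
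\end{equation}
The same holds at $T=p^{-n}$ and $T=q^{-n}$ with the bases permuted.
\end{theorem}

For $M=2m+6$ we call $T^2u_1\cdots u_M=Q^{m+1}$ the balancing condition. At
$T=r^{-n}$ it becomes the usual condition $t^{2n-2}t_1\cdots t_M=(pq)^{m+1}$.
For $n=1$ the right-hand side of \eqref{res} is then $\Gamma_{p,q}(1/r)$ times
the integral $I^{(m)}$ of \cite{S3}. The case $m=0$ is our beta integral.

\begin{theorem}\label{T3}
If $M=6$ and $T^2u_1\cdots u_6=pqr\ne0$, then
\begin{equation}\label{beta}
\V(T;u)=\frac{\varkappa}{\Gamma(T)}\prod_{1\le a<b\le6}\frac{\Gamma(u_au_b)}{\Gamma(Tu_au_b)} .
\end{equation}
\end{theorem}

To describe the symmetries we normalize
$$
\E(T;u)=\frac{\V(T;u)}{\varkappa\prod_{a<b}\Gamma(u_au_b)} .
$$
The case $m=1$, which lies above the $V$-function, is
$$
\I(x)=\E\big(Qe^{-(x_1+\dots+x_8)/2};e^{x_1},\dots,e^{x_8}\big),\qquad x\in\C^8.
$$

\begin{theorem}\label{T4}
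For every $M\ge2$ the function $\E$ is invariant under the group $W(D_M)$
generated by permutations of the $u_a$ and by
$(T,u_1,u_2)\mapsto(Tu_1u_2,1/u_1,1/u_2)$. The function $\I$ is invariant under
permutations of $p,q,r$ and under the standard action of $W(E_8)$ on $\C^8$.
\end{theorem}

\begin{theorem}\label{T5}
The function $\I$ is holomorphic near $\{p=q=r=0\}$, and its Taylor coefficients
in $p,q,r$ are integer combinations of characters of $E_8$. Modulo $(pqr)^3$,
\begin{equation}\label{exp}
\I\equiv\Exp\left[\frac{Q(\chi_{248}+e_1)
-Q^2(\chi_{3875}+1+e_1\chi_{248}+e_1^2-e_2)}{(1-p)(1-q)(1-r)}\right],
\end{equation}
where $\chi_d$ is the irreducible character of dimension $d$.
\end{theorem}

\section{Convergence and meromorphic continuation}

It is useful to replace the quantities $Q/u_a$ by independent variables $v_a$.
Put $B=\sum_a(u_a-v_a)$ and
\begin{equation}\label{phi}
\phi_{u,v}(z)=\prod_a\prod_\nu\frac{(1-\nu u_az)(1-\nu v_a/z)}{(1-\nu u_a/z)(1-\nu v_az)}
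=\Exp\left[\frac{B(z^{-1}-z)}{\Pi}\right].
\end{equation}
For any function $\phi$ let
$$
\Phi[\phi](T)=\sum_{l\ge0}\frac1{l!}\int_\rho
\frac{\Delta_l(z)\phi(z_1)\cdots\phi(z_l)}{1-Tz_1\cdots z_l}.
$$
We write $\V=\frac12(\Phi[\phi_{u,v}]+\Phi[-\phi_{u,v}])$, which is \eqref{V}
when $v_a=Q/u_a$.

Let $\mu=\max(|p|,|q|,|r|)<\rho^2<1$ and $\gamma=(1+Q)/\Pi-1$. For
$|z|=|w|=\rho$, the definition of $\Gamma$ gives
\begin{align*}
D(z,w)&=\frac{(z-w)^2}{(1-zw)^2}\Exp\big[\gamma(z^{-1}-z)(w^{-1}-w)\big],\\
\frac{\varkappa}{\Gamma(z^2)}&=\frac1{1-z^2}
\Exp\Big[\frac\gamma2(z^{-1}-z)^2+\frac12\Big(1-\frac{1-Q}{\Pi}\Big)(z^{-2}-z^2)\Big].
\end{align*}
Introduce
$$
Z_j=\sum_{i=1}^l(z_i^{-j}-z_i^j),\qquad h_j=\frac{\Pi_j}{1+Q^j},\qquad
d_j=\frac{B^{(j)}}{\Pi_j}-\eta_j\frac{1-Q^{j/2}}{\Pi_{j/2}},
$$
and $\gamma_j=h_j^{-1}-1$. By the Cauchy determinant formula, for
$|u_a|,|v_a|<\rho$,
\begin{equation}\label{det}
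\Delta_l(z)\prod_i\phi_{u,v}(z_i)=\det\Big(\frac1{1-z_iz_j}\Big)
\exp\sum_{j\ge1}\frac1j\Big(\frac{\gamma_j}2Z_j^2+(d_j+\eta_j)Z_j\Big).
\end{equation}

We estimate this expression at $B=0$. The determinant equals
$\sum_{0\le n_1<\dots<n_l}\det(z_i^{n_j})^2$. By Hadamard's inequality its
modulus is at most $l^l\rho^{l(l-1)}/(\rho^2;\rho^2)_\infty$. Fix a point of
$[0,1)^3$, let $\gamma_j^0\ge0$ be the values of $\gamma_j$ there, and write
$\rho=e^{-\delta}$. We have $|\operatorname{Re}Z_j|\le2l\sinh j\delta$ and
$|Z_j|\le2l\cosh j\delta$. Therefore
$$
\operatorname{Re}\sum_j\frac{\gamma_jZ_j^2}{2j}\le
l^2\sum_j\frac2j\big(\gamma_j^0\sinh^2j\delta+|\gamma_j-\gamma_j^0|\cosh^2j\delta\big).
$$
The $\gamma_j^0$ decay exponentially, so the first part of the last sum is
$O(\delta^2)$. It is less than $\delta/4$ for all small $\delta$. For such a
$\delta$, the second part is less than $\delta/4$ on a small ball $\mathcal B$
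around the chosen point. Hence, for some $C,c>0$,
\begin{equation}\label{bound}
|\Delta_l(z)|/l!\le C^le^{-cl^2}
\end{equation}
for bases in $\mathcal B$, on the torus of radius $\rho$ and on the tori of all
nearby radii. We take $\mathcal B$ so small that
$\theta:=\max(\rho^2,\sup_{\mathcal B}\mu/\rho^2)<1$. The bound shows that $\V$
converges and is holomorphic for bases in $\mathcal B$, $|T|<1$, $|u_a|<\rho$
and $|v_a|<1$. By Cauchy's theorem it does not depend on $\rho$.

For the continuation we use Levi's theorem \cite[Ch.~1]{Siu}. Let $\Omega$ be a
domain and $\Omega_0$ a nonempty open subset. The theorem says that a function
meromorphic on
$$
(\Omega_0\times\{|c|<R\})\cup(\Omega\times\{R'<|c|<R\})
$$
extends meromorphically to $\Omega\times\{|c|<R\}$. We first treat a single
integral.

\begin{lemma}\label{L1}
Let $\Omega$ be a domain and $f$ a holomorphic function on
$(\C^*)^l\times\Omega$. Let $\lambda_1,\lambda_2,\dots$ belong to a finite
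subset of $\Z^l$, and let $c_m$ be holomorphic on $\Omega$ with
$\sum_m\sup|c_m|<\infty$. If $|c_m(\omega_0)|<1$ for all $m$, then the germ at
$\omega_0$ of $\int_1f\big/\prod_m(1-c_mz^{\lambda_m})$ extends meromorphically
to $\Omega$.
\end{lemma}

\begin{proof}
We use induction on $l$, and then on the number of $m$ with $\sup|c_m|\ge1$. The
claim is clear if either number is zero. Suppose $\sup|c_1|\ge1$. If
$\lambda_1=0$, the factor leaves the integral. Otherwise, after a monomial
change of variables, $z^{\lambda_1}=z_1^e$ with $e>0$. Replace $c_1$ by a free
variable $c$ with $|c|<R$, where $R>\sup|c_1|$.

For $\omega$ near $\omega_0$, shrinking the $z_1$-circle slightly continues the
integral to $|c|<1+2\ve$. For $1+\ve<|c|<1+2\ve$ we move the circle back. We
obtain the integral over the unit torus, together with residues at the $e$
solutions of $\zeta^e=1/c$. In the integral we write
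$$
(1-cz_1^e)^{-1}=-c^{-1}z_1^{-e}(1-c^{-1}z_1^{-e})^{-1}.
$$
The residues are $(l-1)$-fold integrals of the same type, with $\zeta$ as a new
parameter. By induction all these terms extend meromorphically to
$\omega\in\Omega$, $1+\ve<|c|<R$. The sum of the residues is single valued in
$c$. We apply Levi's theorem and substitute $c=c_1(\omega)$. The substitution is
legitimate because the function is holomorphic at $(\omega_0,c_1(\omega_0))$.
\end{proof}

\begin{lemma}\label{L2}
Let $(p,q,r):\Omega\to\mathcal B$ be holomorphic, and let
$$
\phi(z)=\frac{f(z,\omega)}{\prod_m(1-y_m(\omega)/z)\prod_m(1-x_m(\omega)z)}.
$$
Assume that $f$ is holomorphic on $\C^*\times\Omega$ and that $x_m,y_m$ are
holomorphic with $\sum_m(\sup|x_m|+\sup|y_m|)<\infty$. Call $|y_m|/\rho$ and
$\rho|x_m|$ the sizes of the poles. If all sizes are less than $1$ at
$\omega_0$, then the germ of $\Phi[\phi](T)$ at $(\omega_0,0)$ extends
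meromorphically to $\Omega\times\C$.
\end{lemma}

\begin{proof}
Define the level of a pole as the least integer $L\ge0$ such that the supremum
of its size over $\Omega$ is less than $\theta^{-L}$. Almost all poles have
level $0$. We use induction on the highest level $L$, and then on the number of
poles of that level.

Let $L=0$ and $|T|<\rho^{-N}$. The terms with $l\ge N$ have a holomorphic sum by
\eqref{bound}. Each of the other terms is meromorphic by Lemma~\ref{L1}. Since
$N$ is arbitrary, the claim follows.

Let $L\ge1$. Choose a pole of level $L$ and replace its coefficient by a free
variable of size less than $R$. Here $R<\theta^{-L}$ is larger than the supremum
of the original size. Let $z=\zeta$ be the position of this pole. For
$(\omega,T)$ near $(\omega_0,0)$, a small change of the radius continues $\Phi$
to sizes less than $1+2\ve$. For sizes between $1+\ve$ and $1+2\ve$ we move the
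circles back. Since $D(z,z)=0$, at most one variable picks up a residue. The
continued function therefore equals
\begin{equation}\label{cross}
\Phi[\phi](T)\pm\operatorname*{Res}_{z=\zeta}\frac{\varkappa\,\phi(z)}{z\,\Gamma(z^2)}
\cdot\Phi[\phi\,D(\zeta,\cdot)](\zeta T),
\end{equation}
with all integrals on the circle $|z|=\rho$.

Now let the size range over $(1+\ve,R)$. In the first term of \eqref{cross} we
use $1-\zeta/z=-(\zeta/z)(1-z/\zeta)$. The chosen pole becomes a pole of the
other kind, of level $0$. In the second term the chosen pole is cancelled by a
zero of $D(\zeta,z)$. The denominator of $D(\zeta,z)$ adds poles with
$x=\nu\zeta$ and poles with $y=\nu/\zeta$, where $\nu\neq1$ in the latter case.
Since $1/R<|\zeta|/\rho<R$, their sizes are at most $\theta R$, so their levels
are less than $L$. Their sizes are less than $1$ when $|\zeta|$ is close to
$\rho$. The induction hypothesis thus applies to both terms. We finish with
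Levi's theorem, as in Lemma~\ref{L1}.
\end{proof}

We apply Lemma~\ref{L2} to $\pm\phi_{u,v}$ on large polydiscs, with base point
$u=v=0$. This extends $\V$ to $\mathcal B\times\C^{2M+1}$. Extensions from two
balls agree over their intersection, because they agree near $u=v=T=0$. Let $\U$
be the union of all the balls. The symmetry in $p,q,r$ is manifest, and setting
$v_a=Q/u_a$ proves Theorem~\ref{T1}.

\section{A duality between symplectic and orthogonal integrals}

Let $s_1,s_2,\dots$ be formal variables with $\deg s_j=j$. Put $t=1/r$ and
$$
H(y)=\exp\Big(-\sum_j\frac{s_jy^j}{j}\Big),\qquad
G(s)=\exp\sum_j\frac1j\Big(-\frac{s_j^2}{2(1-r^j)}+\frac{\eta_js_j}{1-r^{j/2}}\Big).
$$
Consider the power series in $s$
$$
C_k(s)=\int_{O(k)}\frac{\det H(g)\,dg}{\det(1-rS^2g)},\qquad
Y_n(s)=\int_{Sp(2n)}\frac{\det H(t^{1/2}g)^{-1}\,dg}{\det(1-t\Lambda^2g)}.
$$
Here the groups are compact, and $S^2g$, $\Lambda^2g$ are the symmetric and
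exterior squares of $g$. The first series is defined for $|r|<1$ and the second
for $|t|<1$.

\begin{lemma}\label{L3}
There is a series $c(T;s)=\sum_{N\ge0}c_N$ with coefficients in the ring
$\mathbb Q[r,(1-r^j)^{-1}:j\ge1]$, where $c_N$ is homogeneous of degree $N$ in
$s$ and is a polynomial of degree at most $N$ in $T$, such that
\begin{align}
\sum_{k\ge0}T^kC_k(s)&=\frac{c(T;s)}{(T;r)_\infty} &&(|r|<1),\label{dO}\\
(t;t)_nY_n(s)&=G(s)\,c(t^n;s) &&(0<|t|<1).\label{dSp}
\end{align}
\end{lemma}

\begin{proof}
Write $[y]$ for the sequence $((1-r^j)y^j)_{j\ge1}$. Consider the following
condition on a series $C(s)$: the expression
\begin{equation}\label{loop}
C(s-[y])+\frac{T^2y^{-2}H(y)H(1/y)}{(1-y^{-2})(1-ry^{-2})}\,C(s+[1/y])
-\frac T2\sum_{\epsilon=\pm1}\frac{H(\epsilon)}{1-\epsilon y}\,C(s)
\end{equation}
contains no positive powers of $y$. The denominators are expanded in $1/y$ in
the second term and in $y$ in the third.

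\emph{Uniqueness.} Let $C^{[N]}$ be the component of $C$ of degree $N$. Take the
coefficient of $y^j$ in \eqref{loop}, $1\le j\le N$, in degree $N-j$. The first
term involves only $C^{[N]}$. The second involves components of degree at most
$N-4$, and the third those of degree at most $N-1$. So
$C^{[N]}(s-[y])-C^{[N]}(s)$ is determined by the lower components.

In the variables $s_j/(1-r^j)$ this difference operator is defined over
$\mathbb Q$. It is injective in positive degree, since a polynomial invariant
under all the shifts is constant. Hence every solution has the form
$C(0)\sum_Nc_N$, with universal $c_N$ of the stated kind.

\emph{The orthogonal side.} A component of $O(k)$ has a set
$\mathcal F\subset\{1,-1\}$ of forced eigenvalues and $m$ pairs $z_i^{\pm1}$. By
Weyl's integration formula its Haar density is
$$
\frac{\kappa_{\mathcal F}}{2^mm!}\prod_{i<j}(1-z_i^\pm z_j^\pm)
\prod_i\prod_{\epsilon\in\mathcal F}(1-\epsilon z_i^\pm),
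$$
where $\kappa_\emptyset=1$ and $\kappa_{\mathcal F}=1/2$ otherwise. Adjoining a
pair $w^{\pm1}$ to $g'$ therefore multiplies the density by
$\det(1-w^\pm g')/(2m)$, where $m$ counts the pairs after adjoining. Adjoining a
forced eigenvalue $\epsilon$ multiplies it by $\frac12\det(1-\epsilon g')$.

The shift $s\to s-[y]$ inserts $\det(1-ryg)/\det(1-yg)$ into $C_k$. For $j\ge1$
the coefficient of $y^j$ in this ratio is the sum over eigenvalues
$$
(1-r)\sum_ww^j\prod_{w'\ne w}\frac{1-rw'/w}{1-w'/w}.
$$
Consider first a forced eigenvalue $w=\epsilon$, so that $g=g'\oplus\epsilon$.
Then
$$
\det(1-rS^2g)=(1-r)\det(1-r\epsilon g')\det(1-rS^2g').
$$
The term thus contributes $\frac12\epsilon^jH(\epsilon)$ times the part of
$C_{k-1}$ coming from components with $\epsilon\notin\mathcal F$.

The same cancellations show that the paired eigenvalues together contribute
$$
\mathrm{p.v.}\oint_{|w|=1}\frac{w^jH(w)H(1/w)}{(1-w^{-2})(1-rw^2)}\,
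C_{k-2}(s+[w])\,\frac{dw}{2\pi iw}.
$$
The integral over a slightly smaller circle is minus the coefficient of $T^ky^j$
in the second term of \eqref{loop}, taken for $C=\sum T^kC_k$. The half residue
at $w=\epsilon$ is
$$
\frac{\epsilon^jH(\epsilon)^2}{4(1-r)}\,C_{k-2}(s+[\epsilon]).
$$
The shift by $[\epsilon]$ inserts $\det(1-\epsilon g')/\det(1-r\epsilon g')$. So
the half residue is $\frac12\epsilon^jH(\epsilon)$ times the part of $C_{k-1}$
coming from components with $\epsilon\in\mathcal F$.

Adding the contributions, we see that $\sum T^kC_k$ satisfies our condition. The
invariants of a symmetric matrix are freely generated in degrees $1,\dots,k$, so
$C_k(0)=1/(r;r)_k$. Euler's sum now gives \eqref{dO}.

\emph{The symplectic side.} By \cite{Mac}, the sum over $W(C_n)$ of the images of
$$
\prod_{i<j}\frac{1-tz_i^{-1}z_j^\pm}{1-z_i^{-1}z_j^\pm}\prod_i\frac1{1-z_i^{-2}}
$$
is $(t;t)_n/(1-t)^n$. Thus, for a class function $f$,
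\begin{equation}\label{nest}
(t;t)_n\int_{Sp(2n)}\frac{f(g)\,dg}{\det(1-t\Lambda^2g)}
=\int_1f(z)\prod_{i<j}\frac{1-z_iz_j^\pm}{1-tz_iz_j^\pm}\prod_i(1-z_i^2).
\end{equation}
In particular $(t;t)_nY_n(0)=1$.

Let $T=t^n$ and $R(x)=\det(1-txg)/\det(1-xg)$. Since $R(\pm t^{-1/2})=T$,
$$
\frac{R(x)-T}{1-tx^2}=\sum_w\frac{A_w}{1-xw},\qquad
A_w=\frac{1-t}{1-w^{-2}}\prod_{w'\ne w^{\pm1}}\frac{1-tw'/w}{1-w'/w}.
$$
Subtract the expansion of this function at $x=\infty$ from its expansion at
$x=0$, and multiply by $H(t^{1/2}x)$. The coefficient of $x^j$ is
$\sum_wA_ww^jH(t^{1/2}/w)$. Insert one summand into $Y_n$, with
$g=g'\oplus\operatorname{diag}(w,1/w)$. The dependence of the integrand on $w$
reduces to
$$
w^j(1-w^2)\,\frac{\det(1-wg')}{\det(1-twg')}\,H(t^{1/2}w)^{-1},
$$
whose mean vanishes for $j\ge1$.

Put $y=t^{1/2}x$. The two expansions of $R$ produce $Y_n(s-[y])$ and
$T^2Y_n(s+[1/y])$. We conclude that
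$$
H(y)\Big(\frac{Y_n(s-[y])}{1-y^2}+\frac{T^2y^{-2}Y_n(s+[1/y])}{1-y^{-2}}
-T\sum_{i\in\Z}y^{2i}\,Y_n(s)\Big)
$$
has no positive powers of $y$. From the definition of $G$,
$$
\frac{G(s-[y])}{G(s)}=\frac{1-y^2}{H(y)},\qquad
\frac{G(s+[1/y])}{G(s)}=\frac{H(1/y)}{1-ry^{-2}}.
$$
Hence $Y_n/G$ satisfies our condition, and \eqref{dSp} follows.
\end{proof}

\section{Elliptic Selberg integrals as residues}

Let $\alpha_j$ and $\beta_j$ be power series in some graded variables, of orders
at least $2j$ and $j$ respectively. The Gaussian transform
$$
\HH f=\Big(\exp\Big(\frac12\sum_jj\alpha_j\partial_{s_j}^2\Big)f\Big)\Big|_{s=\beta}
$$
maps polynomials of degree $N$ in $s$ to series of order at least $N$. It is
therefore defined on formal series. It maps $\exp\sum\xi_js_j/j$ to
$\exp\sum(\alpha_j\xi_j^2/2+\beta_j\xi_j)/j$. Completing the square gives
\begin{multline}\label{gauss}
\HH\exp\sum_j\frac1j\Big(-\frac{\lambda_js_j^2}2+\xi_js_j\Big)\\
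=\prod_j(1+\alpha_j\lambda_j)^{-1/2}\exp\sum_j\frac1{2j\lambda_j}
\Big(\xi_j^2-\frac{(\lambda_j\beta_j-\xi_j)^2}{1+\alpha_j\lambda_j}\Big).
\end{multline}
We use two such transforms. Both lead to the integrals
\begin{equation}\label{J}
J_k=\prod_jh_j^{1/2}\int_{O(k)}\exp\sum_j
\frac{(K_j-\eta_j)^2-h_j(K_j+d_j)^2}{2j}\,dg,\qquad K_j=\operatorname{tr}g^j .
\end{equation}
They are holomorphic when all of $p,q,r,u_a,v_a$ lie in the unit disc.

The first transform starts from the classical formula
\begin{equation}\label{howe}
\int_{O(k)}\prod_{a=1}^M\det(1-u_ag)\,dg=
\sum_{|S|\text{ even}}\ \prod_{a\in S}u_a^k\prod_{a<b}\frac1{1-u_a^{\epsilon_a}u_b^{\epsilon_b}} .
\end{equation}
Here $S\subset\{1,\dots,M\}$, and $\epsilon_a$ is $-1$ on $S$ and $1$ outside it.
Indeed, by skew Howe duality \cite{Ho} the left-hand side is
$(u_1\cdots u_M)^{k/2}$ times the character of the $k$-th Cartan power of a
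half-spin representation of $\mathfrak{so}_{2M}$. The right-hand side is Weyl's
formula for it.

Formula \eqref{howe} implies an identity of Borodin--Okounkov type
(cf.\ \cite{BE}):
\begin{multline}\label{BO}
\int_{O(k)}\det H(g)\,dg=\sum_{l\text{ even}}\frac1{l!}\int_\rho
(z_1\cdots z_l)^k\det\Big(\frac1{1-z_iz_j}\Big)\\
\times\exp\sum_j\frac1j\Big(\frac{s_j^2}2+(Z_j-\eta_j)s_j\Big).
\end{multline}
To see this, note that the $l$-th term has order at least $l(l-1)$ in $s$. It
therefore suffices to take $s_j=\sum_au_a^j$ with small distinct $u_a$ and
arbitrary $M\ge1$. The exponential then equals
$$
\prod_{a<b}\frac1{1-u_au_b}\prod_{i,a}\frac{1-u_az_i}{1-u_a/z_i}.
$$
By the Cauchy determinant formula, the residue at $\{z_i\}=\{u_a:a\in S\}$ is
the term of \eqref{howe} labelled by $S$.

Give the bases degree $2$ and $u_a,v_a$ degree $1$. Apply to \eqref{BO} the
transform with $\alpha_j=1-h_j$ and $\beta_j=\eta_j+h_jd_j$, and multiply by
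$$
\prod_jh_j^{1/2}\exp\sum_j\frac{\eta_j-h_jd_j^2}{2j}.
$$
The left-hand side becomes $J_k$. On the right we use \eqref{gauss} with
$\lambda_j=-1$, and the exponential becomes the one in \eqref{det}. So $J_k$ and
the coefficient of $T^k$ in $\V$ have the same Taylor series. By the identity
theorem,
\begin{equation}\label{VJ}
\V=\sum_{k\ge0}T^kJ_k
\end{equation}
for bases in $\U$, $|T|<1$ and small $u,v$.

For the second transform we fix $r$ near a point of $(0,1)$ and grade only
$p,q,u,v$. Let $K$ be the trace on $Sp(2n)$ and $t_a=t^{1/2}u_a$. Expanding the
gamma functions gives
$$
\II_n=\int_{Sp(2n)}\Exp\left[\frac{(t-Q)\Lambda^2K+(2pq-p-q)S^2K+t^{1/2}BK}{P}\right]dg,
$$
and this formula also defines $\II_n$ for independent $v_a$. The integrand is
$f/\det(1-t\Lambda^2g)$, where
$$
f=\exp\sum_j\frac1j\Big(\frac{\alpha_j}2\,t^jK_j^2+\beta_jt^{j/2}K_j\Big)
$$
and
$$
\alpha_j=(1-r^j)\Big(\frac{1+Q^j}{P_j}-1\Big),\qquad
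\beta_j=\frac{B^{(j)}}{P_j}-\eta_j(1+r^{j/2})\Big(\frac{1-Q^{j/2}}{P_{j/2}}-1\Big).
$$
From now on $\HH$ is the transform with these data.

In \eqref{nest} we may move the contours to $|z_i|=R^{i-n-1}$, for any $R>1$ and
small enough $p,q,u,v$. This shows that $(t;t)_n\II_n$ is holomorphic for
$1/R<|t|<R$ near $p=q=u=v=0$. Its Taylor series is $\HH((t;t)_nY_n)$. By
\eqref{nest} the coefficients of $(t;t)_nY_n$ are polynomials in $t$. Hence
\eqref{dSp} remains true for $|t|>1$, and
\begin{equation}\label{IIH}
(t;t)_n\II_n=\HH\big(G\,c(t^n;\cdot)\big).
\end{equation}

Next we compute $\HH(GC_k)$ by \eqref{gauss}, with
$$
\lambda_j=\frac1{1-r^j},\qquad \xi_j=-K_j+\frac{\eta_j}{1-r^{j/2}}.
$$
The symmetry in the three bases appears at this step, because
$$
\frac1{\lambda_j(1+\alpha_j\lambda_j)}=h_j,\qquad \lambda_j\beta_j-\xi_j=K_j+d_j .
$$
Further,
$$
\det(1-rS^2g)^{-1}=\exp\sum_j\frac1j\Big(\frac{r^jK_j^2}{2}+\eta_jr^{j/2}K_j\Big)
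$$
and
$$
\frac{\xi_j^2}{2\lambda_j}+\frac{r^jK_j^2}2+\eta_jr^{j/2}K_j
=\frac{(K_j-\eta_j)^2}2+\frac{\eta_jr^{j/2}}{1-r^{j/2}} .
$$
The last term gives a factor $(r;r)_\infty^{-1/2}$. The product in \eqref{gauss}
equals $(r;r)_\infty^{-1/2}\prod h_j^{1/2}$. Thus
$\HH(GC_k)=J_k/(r;r)_\infty$. By \eqref{dO} and \eqref{VJ},
\begin{equation}\label{F}
F(T):=\frac{(T;r)_\infty}{(r;r)_\infty}\,\V=\HH\big(G\,c(T;\cdot)\big).
\end{equation}

It follows that \emph{the component of $F$ of degree $N$ in $p,q,u,v$ is a
polynomial in $T$ of degree at most $N$}. We know that $F$ is holomorphic for
$|T|<1$ and small $p,q,u,v$. For any $\ve>0$, the Cauchy estimates bound the
coefficient of $T^k$ in that component by $C2^k\ve^N$ on a small enough
polydisc. As $k\le N$, the series converges on any given disc in $T$ once
$p,q,u,v$ are small, locally uniformly in $r$. Comparing \eqref{F} with
\eqref{IIH}, we obtain
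\begin{equation}\label{Fn}
F(r^{-n})=(t;t)_n\II_n .
\end{equation}

As $T\to r^{-n}$, the ratio $(1-r^nT)(r;r)_\infty/(T;r)_\infty$ tends to
$1/(t;t)_n$. So \eqref{res} holds on a nonempty open part of the connected
hypersurface $T=r^{-n}$, and hence on all of it. This proves Theorem~\ref{T2}.

\section{The beta integral and the $E_8$-symmetry}

We need two results of Rains \cite[Sects.~6 and 9]{R}. If
$t^{2n-2}t_1\cdots t_6=pq$, then
\begin{equation}\label{R1}
\II_n(t_1,\dots,t_6;t)=\prod_{j=1}^n\Gamma_{p,q}(t^j)\prod_{a<b}\Gamma_{p,q}(t^{j-1}t_at_b).
\end{equation}
If $t^{2n-2}t_1\cdots t_8=(pq)^2$ and $\ve^2=pq\,t^{1-n}/(t_1t_2t_3t_4)$, then
\begin{multline}\label{R2}
\II_n(t_1,\dots,t_8;t)=\prod_{j=1}^n{\prod_{a<b}}'\,\Gamma_{p,q}(t^{j-1}t_at_b)\\
\times\II_n(\ve t_1,\dots,\ve t_4,t_5/\ve,\dots,t_8/\ve;t).
\end{multline}
The prime means that $a,b$ both lie in $\{1,\dots,4\}$ or both lie in
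$\{5,\dots,8\}$.

Let $M=6$ and fix $r\in(0,1)$. Put $p=w^3p_0$, $q=w^3q_0$ and $u_a=wu_a^0$, and
solve the balancing condition for $u_6^0$. Then $u_6^0$ is proportional to
$T^{-2}$, and $v_a=Q/u_a=O(w^5)$. Multiply both sides of \eqref{beta} by
$(T;r)_\infty/(r;r)_\infty$ and expand in $w$.

Every coefficient is a Laurent polynomial in $T$. On the left this follows from
\eqref{F}, and on the right from the product formula for $\Gamma$. The two sides
agree at all the points $T=r^{-n}$, by \eqref{Fn}, \eqref{R1} and \eqref{gam}.
Here \eqref{R1} is continued to $t>1$, which the holomorphy proved before
\eqref{IIH} allows. Two Laurent polynomials which agree at infinitely many
points are equal. Hence \eqref{beta} holds for $r\in(0,1)$ and small $w$. The
balanced parameter manifold is connected, so Theorem~\ref{T3} follows.

Let now $M=8$, and put $p=w^2p_0$, $q=w^2q_0$ and $u_a=wu_a^0$. Fix $\ve$ and
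solve the equations
$$
\ve^2Tu_1u_2u_3u_4=Q=\ve^{-2}Tu_5u_6u_7u_8
$$
for $u_4^0$ and $u_8^0$. Let
$\hat u=(\ve u_1,\dots,\ve u_4,u_5/\ve,\dots,u_8/\ve)$. The same argument, with
\eqref{R2} in place of \eqref{R1}, gives
\begin{equation}\label{E7}
\V(T;u)={\prod_{a<b}}'\,\frac{\Gamma(u_au_b)}{\Gamma(Tu_au_b)}\;\V(T;\hat u).
\end{equation}
By \eqref{gam} we have $\Gamma(Tu_1u_2)=\Gamma(\hat u_3\hat u_4)$, and likewise
for the other primed pairs. For the remaining pairs,
$\hat u_a\hat u_b=u_au_b$. So \eqref{E7} says that $\E(T;u)=\E(T;\hat u)$. This
is the invariance of $\I$ under the reflection in the root
$\frac12(1,1,1,1,-1,-1,-1,-1)$.

To see the remaining symmetries we expand the squares in \eqref{J}, with
$v_a=Q/u_a$. Put
$$
A=\sum_au_a,\qquad \bar A=\sum_au_a^{-1},\qquad X=A+\bar A,
$$
so that $B=A-Q\bar A$. Put also
$$
h=\frac{\Pi}{1+Q},\qquad \tilde h=\frac{(1+p)(1+q)(1+r)(1-Q)}{1+Q^2}.
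$$
The terms of \eqref{J} which contain $K=\operatorname{tr}g$ give
$$
\Exp\Big[\frac{1-h}2K^2+\frac{\tilde h-1}2K^{(2)}-\frac{BK}{1+Q}\Big],
\qquad\text{where}\quad \frac{B}{1+Q}=A-\frac{QX}{1+Q}.
$$
The other terms, together with the normalization of $\E$, give
$\Exp[\Theta/\Pi]$, where
\begin{align*}
\Theta={}&\Lambda^2A+Q\Lambda^2\bar A-\frac{B^2}{2(1+Q)}+\frac{(1-Q)B^{(2)}}{2(1+Q^2)}\\
&+\frac{\Pi-(1-Q)\tilde h}4+(1+Q-\Pi)
-\frac\Pi2\Big(\frac p{1-p}+\frac q{1-q}+\frac r{1-r}+\frac Q{1-Q^2}\Big).
\end{align*}
The last two summands come from $1/\varkappa$ and $\prod h_j^{1/2}$. The two
lines of this expression are, respectively,
$$
\frac Q2\Big(\frac{X^2}{1+Q}-\frac{(1+Q)X^{(2)}}{1+Q^2}\Big)
\qquad\text{and}\qquad
\frac{Q(e_1+Q-Q^2-Q^2e_2)}{1-Q^4}.
$$
We arrive at a second explicit formula for our function:
\begin{multline}\label{Ok}
\E=\Exp\Big[\frac\Theta\Pi\Big]\sum_{k\ge0}T^k\int_{O(k)}
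\Exp\Big[\sigma S^2K+\tau\Lambda^2K+\frac{QXK}{1+Q}\Big]\\
\times\prod_a\det(1-u_ag)\,dg .
\end{multline}
Here $\sigma=(\tilde h-h)/2$, $\tau=1-(\tilde h+h)/2$ and
$$
\Theta=\frac{Q}{1-Q^4}\Big((1-Q^3)\Lambda^2X-Q(1-Q)(S^2X-1)+e_1-Q^2e_2\Big).
$$

The Taylor coefficients of $\E$ in $T$ are meromorphic in the other variables.
Those on the right of \eqref{Ok} are holomorphic for $1/R<|u_a|<R$ when the
bases are small in terms of $R$. So \eqref{Ok} holds there coefficient by
coefficient.

The character $X$ is invariant under $u_a\to1/u_a$, and
$$
\det(1-g/u)=(-u)^{-k}\det g\,\det(1-ug).
$$
Inverting $u_1$ and $u_2$ therefore multiplies the coefficient of $T^k$ by
$(u_1u_2)^{-k}$. This is the $W(D_M)$-symmetry. For $M=8$, the group $W(D_8)$ and
the reflection found above generate $W(E_8)$. Theorem~\ref{T4} is proved.

\section{Character expansion and relation to the E-string}

By \eqref{Ok}, the meromorphic germ of $\E$ at a point with $T=p=q=r=0$ is given
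by a formal power series. Such a germ is holomorphic, since the ring of formal
power series is faithfully flat over the ring of convergent ones. Hence $\I$ is
holomorphic near $\{p=q=r=0\}$.

Since $\tilde h\equiv h\pmod2$, the series $\sigma$ and $\tau$ have integer
coefficients. They have no constant terms. Plethystic exponentials and Haar
integrals take virtual characters to virtual characters. Moreover, the
substitution $g\to-g$ shows that each integral in \eqref{Ok} is even in $u$.
Thus each Taylor coefficient of $\I$ is a finite integer combination of
exponentials of vectors of the $E_8$ lattice. It is $W(E_8)$-invariant by
Theorem~\ref{T4}, so it is a virtual character of $E_8$.

Both sides of \eqref{exp} are symmetric in the bases. It is therefore enough to
prove \eqref{exp} modulo $p^3$, and only the terms $k\le2$ of \eqref{Ok} are
needed. Let $\Sigma_\pm$ be the half-spin characters of $D_8$, so that
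$$
e^{-(x_1+\dots+x_8)/2}\prod_a(1-\epsilon u_a)=\Sigma_+-\epsilon\Sigma_-,\qquad\epsilon=\pm1.
$$
We denote other characters of $D_8$ by their dimensions in bold type. We use the
decompositions
\begin{gather*}
\Lambda^2X=\mathbf{120},\qquad S^2X=\mathbf{135}+1,\qquad X\Sigma_-=\Sigma_++\mathbf{1920},\\
S^2\Sigma_+=\mathbf{6435}+\mathbf{1820}+1,\qquad \Lambda^2\Sigma_+=\mathbf{8008}+\mathbf{120},\\
\chi_{248}=\mathbf{120}+\Sigma_+,\qquad \chi_{3875}=\mathbf{135}+\mathbf{1820}+\mathbf{1920}.
\end{gather*}

Modulo $p^3$ we have $\Theta\equiv Q(\mathbf{120}+e_1)-Q^2\,\mathbf{135}$. Since
$\sigma\equiv e_1+Q-Qe_1$ modulo $p^2$, the term $k=1$ is
$$
\frac{Q\Sigma_+-Q^2(\mathbf{1920}+e_1\Sigma_+)}{\Pi}.
$$
In the integral with $k=2$ we may set $p=0$, so that $\sigma=q+r$ and
$\tau=-qr$. Let
$$
f_i=\frac1{q-r}\Big(\frac{q^{i+1}}{1-q^2}-\frac{r^{i+1}}{1-r^2}\Big).
$$
On rotations the weight is $P^{-1}\sum_{i\in\Z}f_{|i|}z^{2i}$, and
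$$
\prod_au_a^{-1}\det(1-u_ag)=\sum_j(-z)^{j-8}\Lambda^jX.
$$
On reflections the weight is $f_0/P$, and the product is the difference of the
two halves of $\Lambda^8X$. So the term $k=2$ is
$$
\frac{Q^2}{P}\big(f_0\,\mathbf{6435}+f_1\,\mathbf{8008}+f_2\,\mathbf{1820}+f_3\,\mathbf{120}+f_4\big).
$$
To pass to the exponent we subtract
$$
S^2(Q\Sigma_+/P)=\frac{Q^2}{P}\,(f_0S^2\Sigma_++f_1\Lambda^2\Sigma_+).
$$
As $f_i-f_{i+2}=(q^{i+1}-r^{i+1})/(q-r)$, the remainder is, modulo $p^3$,
$$
-\frac{Q^2}{\Pi}\big(\mathbf{1820}+e_1\,\mathbf{120}+1+e_1^2-e_2\big).
$$
Adding the three contributions gives \eqref{exp} and proves Theorem~\ref{T5}.
This computation does not use \eqref{R2}. The assembly of $D_8$-characters into
$E_8$-characters is thus an independent check of Theorem~\ref{T4}.

The terms $Q\chi_{248}/\Pi$ and $Qe_1/\Pi$ are the contributions of an $E_8$
current multiplet and of the stress tensor multiplet to a six-dimensional
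$(1,0)$ superconformal index. The characters $\chi_{3875}+1$ count the quadratic
equations of the minimal nilpotent orbit of $E_8$. Formula \eqref{res} has the
form expected when residues of an index describe defects, as in \cite{GRR}. We
therefore conjecture that $\I$ is the superconformal index of the rank one
E-string theory.

The preprints \cite{P1,P2} express this index through elliptic genera of strings
and compute expansions of it. We claim no priority for the coefficients in
\eqref{exp} as physical predictions. We have not proved that $\I$ equals those
expressions, and none of the theorems above depends on this interpretation.

Several questions remain open. We have not located all the poles of $\I$, and we
expect them to lie on the hypersurfaces $e^{(\alpha,x)}=p^iq^jr^k$, with
$\alpha$ a root and $i,j,k\ge1$. The domain $\U$ should be replaceable by the
whole polydisc, as it is on the right-hand side of \eqref{beta}. It would be
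interesting to find a three-base version of the continuous biorthogonality of
\cite{S3}. For gamma functions of order five and higher, Spiridonov's question
is not settled by our method.

\begin{thebibliography}{99}

\bibitem{BE} E. L. Basor and T. Ehrhardt, \emph{Determinant computations for some
classes of Toeplitz--Hankel matrices}, Oper. Matrices \textbf{3} (2009).

\bibitem{DS} J. F. van Diejen and V. P. Spiridonov, \emph{Elliptic Selberg
integrals}, Internat. Math. Res. Notices (2001), no.~20, 1083--1110.

\bibitem{GL} D. Gaiotto and J. H. Lee, \emph{The giant graviton expansion},
arXiv:2109.02545.

\bibitem{GRR} D. Gaiotto, L. Rastelli and S. S. Razamat, \emph{Bootstrapping the
superconformal index with surface defects}, arXiv:1207.3577.

\bibitem{Ho} R. Howe, \emph{Perspectives on invariant theory: Schur duality,
multiplicity-free actions and beyond}, Israel Math. Conf. Proc. \textbf{8} (1995).

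\bibitem{Hu} M.-x. Huang, \emph{Giant graviton expansions from symmetric functions
and free fermions}, arXiv:2610.18452.

\bibitem{Mac} I. G. Macdonald, \emph{The Poincar\'e series of a Coxeter group},
Math. Ann. \textbf{199} (1972), 161--174.

\bibitem{Mu} S. Murthy, \emph{Unitary matrix models, free fermion ensembles, and
the giant graviton expansion}, arXiv:2202.06897.

\bibitem{R} E. M. Rains, \emph{Transformations of elliptic hypergeometric
integrals}, Ann. of Math. \textbf{171} (2010), 169--243.

\bibitem{R2} E. M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups
\textbf{10} (2005), 63--132.

\bibitem{Siu} Y.-T. Siu, \emph{Techniques of Extension of Analytic Objects},
Marcel Dekker, New York, 1974.

\bibitem{S1} V. P. Spiridonov, \emph{On the elliptic beta function}, Russian Math.
Surveys \textbf{56} (2001), 185--186.

\bibitem{S2} V. P. Spiridonov, \emph{Theta hypergeometric integrals}, Algebra i
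Analiz \textbf{15} (2003); arXiv:math/0303205.

\bibitem{S3} V. P. Spiridonov, \emph{Continuous biorthogonality of the elliptic
hypergeometric function}, Algebra i Analiz \textbf{20} (2008).

\bibitem{S4} V. P. Spiridonov, \emph{Modified elliptic gamma functions and 6d
superconformal indices}, Lett. Math. Phys. \textbf{104} (2014); arXiv:1211.2703.

\bibitem{P1} \emph{Six-dimensional superconformal indices from self-dual strings},
preprint, arXiv:2612.37267.

\bibitem{P2} \emph{The 6d $(1,0)$ indices of M5-branes}, preprint, arXiv:2612.44047.

\end{thebibliography}

\end{document}
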